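\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Unip}{\mathrm{Unip}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frl}{\mathfrak l}
\newcommand{\frq}{\mathfrak q}
\newcommand{\fru}{\mathfrak u}
\newcommand{\caG}{\mathcal G}
\newcommand{\caO}{\mathcal O}
\newcommand{\caP}{\mathcal P}
\newcommand{\caU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Aql}{A_{\frq}(\lambda)}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
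\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title[unipotent representations]{a Clifford algebra proof of the unitarity
of unipotent representations of $\Sp(p,q)$ and $\SO^*(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbasch and Trapa proved that the unipotent representations of $\Sp(p,q)$ and
$\SO^*(2n)$ are unitary. We give a proof that needs no associated varieties,
cells, counting theorems, theta lifts or Hodge theory. The virtual characters
of these groups form a module for a Clifford algebra, and the characters of the
unipotent representations can be read off from that module.
\end{abstract}

\maketitle

\section{introduction}

A unipotent representation is singled out by an algebraic condition: its
annihilator is as large as its infinitesimal character allows. Nothing in this
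condition produces an inner product, and proofs of unitarity usually pass
through a count of the representations and a determination of their associated
varieties. The aim of this paper is to show that, for $\Sp(p,q)$ and
$\SO^*(2n)$, both can be replaced by a calculation in an exterior algebra.

Let $G_\R$ be one of these groups, with complexified Lie algebra $\frg$. For each
infinitesimal character $\chi$, there is a unique maximal ideal
$I(\chi)\subset U(\frg)$ with that infinitesimal character. A nilpotent orbit
$\caO^\vee$ in the dual Lie algebra determines the infinitesimal character
$\chi(\caO^\vee)=\frac12h^\vee$, where $h^\vee$ is the neutral element of an
$\mathfrak{sl}_2$ triple for $\caO^\vee$.

\begin{defn}[\cite{bv2}]
An irreducible $(\frg,K)$ module is \emph{special unipotent} if its annihilator
is $I(\chi(\caO^\vee))$ for some $\caO^\vee$.
\end{defn}

The first result is the conjecture of Arthur and Barbasch--Vogan for our groups.

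\begin{main}\label{t:1}
Every special unipotent representation of $\Sp(p,q)$ or $\SO^*(2n)$ is unitary.
\end{main}

Next let $\caO\subset\frg$ be a nilpotent orbit whose Jordan form has columns of
even lengths $2d_1\ge 2d_2\ge\cdots$. Every orbit meeting $\frg_\R$ is of this kind.
For $\Sp(p,q)$, let $\chi'(\caO)$ be the concatenation of the strings
\[
(1,\dots,d_i)\quad(i\text{ odd}),\qquad (0,\dots,d_i-1)\quad(i\text{ even}).
\]
For $\SO^*(2n)$, exchange odd and even. Let $\Unip'(\caO)$ be the set of
irreducible $(\frg,K)$ modules annihilated by $I(\chi'(\caO))$.

\begin{main}\label{t:2}
Every member of $\Unip'(\caO)$ is unitary.
\end{main}

Both theorems are due to Barbasch and Trapa \cite{bt}. Their proof uses the
classification of primitive ideals by domino tableaux, the structure of
Harish-Chandra cells \cite{mc}, the irreducibility of associated varieties
\cite{t}, the associated varieties of induced modules, and a separate reduction
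for nonintegral infinitesimal character. Barbasch, Ma, Sun and Zhu
\cite{bmsz1,bmsz2} proved Theorem \ref{t:1} for all classical groups. They count
the representations, construct them by theta lifting, and distinguish them by
associated cycles. For general groups and quasi-distinguished $\caO^\vee$, Yu
\cite{yu} combines deformation quantization, counting, and the Hodge-theoretic
unitarity criterion of Davis and Mason-Brown \cite{dm}.

The proof below treats both families and all $\caO^\vee$ together. It assumes only
the textbook facts on coherent continuation and cohomological induction recalled
in Section \ref{s:back}. Cohomological induction from $\U(1)\times G_\R$ gives
operators on virtual characters which satisfy Clifford relations, and
translation functors act through a product of general linear groups (Section
\ref{s:groth}). A unipotent character is an extremal weight vector for this
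action, and is determined by its image in an exterior algebra (Sections
\ref{s:prim} and \ref{s:ic}). The main step, Theorem \ref{t:char}, computes that
image. One then sees directly that some unipotent representations come from
$\Aql$ modules (Section \ref{s:aql}) and that the others reach these by
irreducible inductions (Section \ref{s:proof1}). Theorem \ref{t:2} turns out to be
a special case of Theorem \ref{t:1} (Section \ref{s:proof2}).

The final device, inducing to a larger group and deforming, is taken from
\cite{bt}; see also \cite{ba}. What is new is the way its hypotheses are verified.
The Clifford relations restate the Hecht--Schmid identities, and refine the
description of coherent continuation in \cite{bv1,mc}. Matumoto \cite{ma} used
related character identities for these groups, and Gruson and Serganova \cite{gs}
obtained Clifford relations from geometric induction for supergroups. Viewing
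translation functors as a Lie algebra action is familiar from \cite{bfk,es}.
Theorem \ref{t:char} plays the role of the irreducibility of associated varieties
in \cite{t,v:av}.

One point about the statement of Theorem \ref{t:2} deserves comment. In \cite{bt}
the associated variety of $I(\chi'(\caO))$ is identified with $\overline\caO$. This
cannot hold for all $\caO$, since the orbits $(3,3,1,1)$ and $(2,2,2,2)$ in
$\mathfrak{sp}(8)$ both give $(2,1,1,0)$. So there is a second reading of the
theorem, in which the annihilator need not be maximal. It is also true.

\begin{main}\label{t:3}
Let $X$ be an irreducible $(\frg,K)$ module with infinitesimal character
$\chi'(\caO)$. If the associated variety of $\Ann X$ lies in $\overline\caO$, then
$X$ is unitary.
\end{main}

We deduce this from Theorem \ref{t:1} in Section \ref{s:nonmax}. That section quotes
three further results, one of them a counting theorem. They play no part in the
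proofs of Theorems \ref{t:1} and \ref{t:2}.

\section{background}\label{s:back}

\subsection{General notation}
Put $\eps=0$ for the family $\Sp(p,q)$ and $\eps=1$ for the family $\SO^*(2n)$. Let
$F$ be the defining representation of $\frg$; it is self-dual. Unless otherwise
stated, a \emph{module} $Y$ is a $(\frg,K)$ module of finite length whose
constituents have real infinitesimal character, and $[Y]$ is its class in the
Grothendieck group. The \emph{content} of an infinitesimal character is the
multiset of absolute values of its standard coordinates.

All induction is normalized to preserve infinitesimal character. On Grothendieck
groups, cohomological induction means the alternating sum of the derived
functors, with the middle degree counted positively. It can be done in stages.
We write $\det^t$ for the character of $\GL(k,\bbH)$ with infinitesimal character
\begin{equation}\label{e:seg}
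(t+k-\tfrac12,\ t+k-\tfrac32,\ \dots,\ t-k+\tfrac12).
\end{equation}

\subsection{Coherent families}
The Cartan subgroups of all groups below are products of copies of $\U(1)$ and
$\C^\times$, so their characters are determined by their differentials. The
following is in \cite[Chapters 6--8]{v:green}; see also \cite[Chapter XI]{kv}.

\begin{theorem}\label{t:coh}
\begin{enumerate}
\item[(i)] The standard modules of the Langlands classification are a $\Z$-basis
of the Grothendieck group. An irreducible module contains its own standard
module with coefficient one, and has a $K$-type of multiplicity one.
\item[(ii)] The standard characters attached to a Cartan subgroup $H$ and a
positive system $\Psi$ of imaginary roots extend to coherent families
$\Theta(H,\Psi,\lambda)$, which depend only on the conjugacy class of
$(H,\Psi,\lambda)$. Real and cohomological induction carry such a family for a Levi
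subgroup to the one obtained by adding to $\Psi$ the imaginary roots of the
nilradical.
\item[(iii)] An integral coherent family which is alternating under the Weyl
group has only finite-dimensional constituents.
\end{enumerate}
\end{theorem}

Part (iii) expresses the fact that an irreducible module killed by translation to
every simple wall is finite-dimensional.

\subsection{Cohomological induction}
Let $\frq=\frl\oplus\fru$ be a $\theta$-stable parabolic subalgebra.

\begin{theorem}[{\cite{v:unit}, \cite[Chapters VIII and IX]{kv}}]\label{t:ind}
\begin{enumerate}
\item[(i)] If the infinitesimal character of an irreducible $(\frl,L\cap K)$ module
is strictly positive on the roots of $\fru$, then the induced class is that of an
irreducible module.
\item[(ii)] The class induced from a character whose infinitesimal character is
$\rho_\frl$ is zero or the class of a unitary module, namely a weakly fair $\Aql$.
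\end{enumerate}
\end{theorem}

\subsection{Maximal ideals}
Maximality of the annihilator is used only through the following observation.

\begin{lemma}\label{l:max}
Suppose $I(\chi)$ annihilates $X$, and $\chi\in\R^n$ is the infinitesimal character
of a one-dimensional representation of a standard Levi subalgebra $\frl$. Then
every infinitesimal character in $X\otimes F^{\otimes d}$ has a representative in
$\chi+\Z^n$ which is regular for $\frl$.
\end{lemma}

\begin{proof}
Let $M$ be the generalized Verma module induced from the one-dimensional
representation. Then $\Ann M\subset I(\chi)$, and so
$\Ann(M\otimes F^{\otimes d})\subset\Ann(X\otimes F^{\otimes d})$. Now
$M\otimes F^{\otimes d}$ has a finite filtration by modules induced from
finite-dimensional irreducible $\frl$ modules, whose infinitesimal characters have
the stated form.
\end{proof}

\subsection{Hermitian forms}
Since $G_\R$ has equal rank, every irreducible module with real infinitesimal
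character has a nondegenerate invariant Hermitian form, unique up to a real scalar.
The next lemma is the usual complementary series argument.

\begin{lemma}\label{l:deform}
Let $I(t)$ be parabolically induced from the representation $\det^t\boxtimes X$ of
$\GL(k,\bbH)\times G_\R$. If $I(t)$ is irreducible for $0\le t\le\frac12$ and
$I(\frac12)$ is unitary, then $X$ is unitary.
\end{lemma}

\begin{proof}
Use the compact picture, and normalize the forms on a $K$-type of multiplicity one.
This $K$-type generates $I(t)$, so the forms are continuous in $t$. They are
nondegenerate, so $I(0)$ is unitary. The form on $I(0)$ is induced from that on $X$,
and would be indefinite if the latter were.
\end{proof}

\section{details for $\Sp(p,q)$ and $\SO^*(2n)$}

\subsection{The Grothendieck group}\label{s:groth}
Fix one of the two families. Let $\caG$ be the direct sum of the complexified
Grothendieck groups of all its members, and let $\one$ be the class of the trivial
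representation of the trivial group. The space $\caG$ is graded by content.

The group $\U(r,s)\times G_\R$ is the Levi subgroup of a $\theta$-stable parabolic for
$\Sp(p+r,q+s)$ or $\SO^*(2n+2r+2s)$. This parabolic stabilizes an isotropic
subspace which meets the two summands of $F|_K$ in dimensions $r$ and $s$. For
$a\in\Z$, let $\psi^+(a)$ and $\psi^-(a)$ be the operators on $\caG$ given by
cohomological induction with the character $a$ of $\U(1,0)$ and $\U(0,1)$
respectively. By Theorem \ref{t:ind}(i), they take a given irreducible class to an
irreducible class when $a\gg0$. For real $a,b$ with $a-b\in\Z$, let $z(a,b)$ be real
induction with the coherent family for $\GL(1,\bbH)$ whose value for $a>b$ is the
irreducible representation with infinitesimal character $(a,b)$. Put $z(a,b)=0$ if
$a-b\notin\Z$.

Let $V$ have basis $e_a$ $(a\in\R)$, and let $\sigma e_a=e_{-a}$. For a coset $C$ of
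$\Z$, let $V_C$ be the span of the $e_a$ with $a\in C$. We regard $\psi^\pm$ as linear
on $V_\Z$ and $z$ as bilinear on $V$. Let $\Gamma$ be the group of automorphisms of $V$
which commute with $\sigma$, preserve each $V_C$, and fix almost all $e_a$. It is the
product of the general linear groups of the following \emph{factors}:
\begin{itemize}
\item the $\sigma$-eigenspaces $V_C^\pm$, for $C=\Z$ and $C=\frac12+\Z$;
\item the spaces $V_{\tau+\Z}$, for $0<\tau<\frac12$.
\end{itemize}
Each factor has a basis of vectors $e_a\pm e_{-a}$ or $e_a$. Call $|a|$ the
\emph{value} of such a vector, and order each basis by increasing value. The bases
of $V_\Z^+$ and $V_\Z^-$ are
\[
u_j=e_{j-1}+e_{1-j},\qquad w_j=e_j-e_{-j}\qquad(j\ge1).
\]

\begin{prop}\label{p:cliff}
\begin{enumerate}
\item[(i)] The space $\caG$ is generated from $\one$ by these operators. The
$z(u,v)$ commute with all of them, and, with braces denoting anticommutators,
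\begin{gather}
z(u,v)=-z(v,u)=z(\sigma v,\sigma u),\label{e:z}\\
\{\psi^+(u),\psi^+(v)\}=\{\psi^-(u),\psi^-(v)\}=0,\qquad
\{\psi^+(u),\psi^-(v)\}=z(u,\sigma v),\label{e:cliff}\\
\psi^\pm(v+\sigma v)\one=0\quad(\eps=0),\qquad
\psi^+(v)\one=\psi^-(\sigma v)\one\quad(\eps=1).\label{e:vac}
\end{gather}
\item[(ii)] These are defining relations for $\caG$. In particular $\Gamma$ acts on
$\caG$, fixing $\one$ and transforming the arguments of the operators.
\item[(iii)] For a module $Y$, the $\Gamma$-submodule $\gen Y$ generated by $[Y]$ is
spanned by the classes obtained from $Y$ by repeatedly tensoring with $F$ and
projecting to a content.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{t:coh}(ii), a word in the $\psi^\pm(a)$ and $z(a,b)$ applied to $\one$
is a character $\Theta(H,\Psi,\lambda)$ which does not depend on where the $z$'s stand
in the word. Every standard module arises in this way. This gives the first two
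assertions. By induction in stages, the relations reduce to four familiar facts:
\begin{itemize}
\item Weyl's character formula for $\GL(1,\bbH)$, $\U(2)$ and $\Sp(1)$ is alternating.
\item The real reflection $(a,b)\mapsto(-b,-a)$ preserves an induced character.
\item $\SO^*(2)=\U(1)$ acts by inverse characters on the two summands of $F$.
\item The two coherent families of discrete series of $\U(1,1)$ add up to the
principal series. This is the Hecht--Schmid identity.
\end{itemize}
The last gives $\{\psi^+(a),\psi^-(b)\}=z(a,-b)$. The sign appears because the
positive imaginary root on $\C^\times$ is the sum of the coordinates for $\U(1,1)$ and
their difference for $\GL(1,\bbH)$.

Let $M$ be the module defined by the relations. It is graded by content, is a
polynomial representation of $\Gamma$, and maps onto $\caG$. Since words are coherent
families, tensoring with $F$ lifts to the derivation $T$ of $M$ given by
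$Te_a=e_{a+1}+e_{a-1}$. We claim that a subspace of $M$ is $\Gamma$-stable if and only
if it is graded and $T$-stable.

Necessity is clear. For sufficiency, let $h_c$ be the projection of $V$ onto the
span of $e_{\pm c}$. A graded $T$-stable subspace is stable under the derivations
$h_c$ and $h_{c'}Th_c$, because the nonzero pieces $h_{c'}Th_c$ change the content in
different ways. We check that these generate the Lie algebra of $\Gamma$. On
$V_{\tau+\Z}$ they are already the diagonal matrix units and those joining $e_a$ to
$e_{a\pm1}$. On each $V_C^\pm$, the map $T$ is tridiagonal with nonzero entries next to
the diagonal. Hence the first diagonal matrix unit of such a factor generates all
its matrix units by brackets with the pieces of $T$. For $V_\Z^+$ that unit is $h_0$.
For $V^-_\Z$ it is $h_1$ minus the unit for $u_2$. For $V^\pm_{1/2+\Z}$ it is
$\frac12(h_{1/2}\pm h_{1/2}Th_{1/2})$. The claim follows.

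Thus the kernel of $M\to\caG$ is a polynomial representation of $\Gamma$. If it were
nonzero, it would have a content with distinct nonzero entries. By the relations,
that graded piece of $M$ is spanned by the words
\[
z(a_1,b_1)\cdots z(a_r,b_r)\,\psi^{\pm}(c_1)\cdots\psi^{\pm}(c_s)\one,
\qquad a_i>|b_i|,\quad c_1>\dots>c_s>0,
\]
with independent signs and the $z$'s unordered. These map to distinct standard
modules, so the kernel is zero. This proves (ii), and the claim gives (iii).
\end{proof}

By (iii), the contents of $\gen Y$ are those which occur in the modules
$Y\otimes F^{\otimes d}$. Consequently
\begin{equation}\label{e:mono}
\text{if $Y'$ is a constituent of $Y$, every content of $\gen{Y'}$ is a content of
$\gen Y$.}
\end{equation}

\subsection{Primitive vectors}\label{s:prim}
Let $B\subset\Gamma$ be the Borel subgroup which preserves the span of each initial
segment of our bases. Call a $B$-eigenvector in $\caG$ \emph{primitive}. The space
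$\caG$ is a direct sum of irreducible $\Gamma$-modules. Each is a tensor product of
Schur functors and contains a unique primitive line. Its \emph{type} is a list of
partitions, one for each factor. We write $\alpha$ and $\beta$ for the partitions
belonging to $V_\Z^+$ and $V_\Z^-$. The contents of the irreducible module are those
of the semistandard fillings of these diagrams by values. The primitive vector has
the smallest filling: row $j$ of $\alpha$ is filled with $j-1$, and row $j$ of $\beta$
with $j$.

By Proposition \ref{p:cliff}, the $z(u,v)$ generate the ring of polynomial functions
on the space of forms which satisfy \eqref{e:z} and make distinct $V_C$ orthogonal.
Such a form consists of a pairing $V_C^-\times V_C^+\to\C$ for $C=\Z,\frac12+\Z$, and an
alternating form on each remaining factor. Let $z_0$ be the point where the pairings
are identity matrices and the alternating forms are block diagonal with blocks
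$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By Gaussian elimination,
the orbit $Bz_0$ is dense.

We now specialize at $z_0$. Fix a large integer $N$. Let $\caG_N$ be spanned by the
words whose arguments from $V_\Z$ are among the $u_j,w_j$ with $j\le N$. We always take
$N$ large enough that the vectors to be specialized lie in $\caG_N$. Let $\Sigma$ be the
exterior algebra on generators $\xi_j^\pm$, $1\le j\le N$. The assignments
\[
z\mapsto z_0,\qquad \psi^\pm(w_j)\mapsto\xi_j^\pm,\qquad
\psi^\pm(u_j)\mapsto\partial/\partial\xi_j^\mp,\qquad
\one\mapsto\prod_{j=1}^N(\xi_j^++\xi_j^-)^\eps
\]
respect the relations, and so define a map $\ev:\caG_N\to\Sigma$.

Call the indices $j$ \emph{sites}, and call a monomial in the $\xi_j^\pm$, written in
order of increasing $j$, a \emph{pattern}. The \emph{occupation} of a site in a
pattern is the number of factors at that site. The \emph{charge} on a set of sites is
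the number of factors $\xi^+$ there minus the number of factors $\xi^-$.

Suppose that $\beta_j-\alpha_j+\eps\in\{0,1\}$ for all $j$. A \emph{block} is a maximal
set of sites on which this number is $1$ and $(\alpha_j,\beta_j)$ is constant. A block is
\emph{proper} unless $\alpha_j=\beta_j=0$ on it. Only the last block for $\SO^*(2n)$ is
improper. Prescribe a charge on each proper block, and add all patterns which have
these charges and the occupations $\beta_j-\alpha_j+\eps$. The nonzero sums obtained in
this way are the \emph{basic vectors} of the type. They are linearly independent.

\begin{lemma}\label{l:ev}
\begin{enumerate}
\item[(i)] A $B$-stable subspace of $\caG_N$ killed by $\ev$ is zero. In particular $\ev$
is injective on primitive vectors of a given type.
\item[(ii)] If $x$ is primitive, every pattern of $\ev x$ has occupation
$\beta_j-\alpha_j+\eps$ at site $j$, so these numbers are nonnegative. Moreover the
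partitions belonging to $V^+_{1/2+\Z}$ and $V^-_{1/2+\Z}$ are equal.
\item[(iii)] If the occupations are at most $1$, then $\ev x$ is a linear combination of
basic vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations \eqref{e:vac} say that $\one$ is killed by a maximal isotropic space of
Clifford generators. So $\caG_N$ is free of rank $4^N$ over the polynomial ring in its
$z$'s. Since $\Sigma$ is an irreducible Clifford module of dimension $4^N$, the map $\ev$
identifies it with the fiber of $\caG_N$ at $z_0$. Thus (i) follows from the density of
$Bz_0$.

Let $g\in\GL(N)$ act on the span of the $w_j$, and contragrediently on that of the $u_j$.
It fixes $z_0$ and acts on $\Sigma$, and $\ev(gx)=(\det g)^{-\eps}g\ev(x)$. Diagonal $g$
give the first assertion of (ii). The corresponding torus for $\frac12+\Z$ leaves $\ev$
invariant, which gives the second. A primitive $x$ is fixed by the special linear group
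of each block. The signed transpositions in that group permute the signs of a pattern
within the block. Finally, $x$ does not involve the sites of an improper block, so the
factors $\xi_j^++\xi_j^-$ there are untouched. This proves (iii).
\end{proof}

\subsection{Infinitesimal characters}\label{s:ic}
A \emph{datum} consists of integers
\[
b_\eps\ge b_{\eps+1}\ge\dots\ge b_{2m}\ge0
\]
and a list of characters $\det^{t_i}$ of groups $\GL(c_i,\bbH)$, with $0\le t_i<\frac12$.
Its content $\chi$ consists of $m$ zeros, the strings $(1,\dots,b_i)$, and the contents of
the characters. When $\eps=1$ we also put $b_0=N$; this contributes nothing to $\chi$.

An orbit $\caO^\vee$ has odd parts $2b_i+1$ and pairs of even parts $(2c_i,2c_i)$. So the
contents of the $\chi(\caO^\vee)$ are exactly those of the data with all $t_i=0$. The other
data are needed only for the deformation in Section \ref{s:proof1}.

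\begin{definition}\label{d:small}
A nonzero module $Y$ of content $\chi$ is \emph{small} for the datum if every content $\mu$
of $\gen Y$ satisfies the following conditions.
\begin{enumerate}
\item[(a)] The sum of the nonintegral entries of $\mu$ is at least that of $\chi$.
\item[(b)] For $\eps\le k\le 2m$, one can select $b_\eps+\dots+b_k+\lceil k/2\rceil$
integral entries of $\mu$ among which no value occurs more than $k+1-\eps$ times.
\end{enumerate}
\end{definition}

By \eqref{e:mono}, the constituents of a small module are small.

\begin{prop}\label{p:unip}
A special unipotent representation is small for the datum of its orbit $\caO^\vee$.
\end{prop}

\begin{proof}
We apply Lemma \ref{l:max}, after an outer automorphism of $\mathfrak{so}(2n)$ if necessary.
Fix $k$, and pair off $b_\eps,\dots,b_k$. A pair $b,b'$ gives a factor
$\mathfrak{gl}(b+b'+1)$ of $\frl$ with coordinates $(b,b-1,\dots,-b')$. If a number $b$ is left
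over, it gives $\mathfrak{sp}(2b)$ with coordinates $(b,\dots,1)$, or $\mathfrak{so}(2b+2)$ with
coordinates $(b,\dots,0)$. These factors use $\lceil k/2\rceil\le m$ zeros, and their total
rank is the number in (b). Complete $\frl$ with the factors $\mathfrak{gl}(2c_i)$ and a torus.

In a regular weight, an absolute value occurs at most twice for $\mathfrak{gl}$, and at most
once for $\mathfrak{sp}$ or $\mathfrak{so}$. This gives (b). Among sets of $2c$ distinct elements
of $\frac12+\Z$, the set $\{c-\frac12,\dots,\frac12-c\}$ has the least sum of absolute values.
This gives (a).
\end{proof}

The \emph{type of a datum} is the type whose primitive content is $\chi$, whose two
half-integral partitions are equal, and for which
\begin{equation}\label{e:type}
\begin{aligned}
&\alpha\text{ has columns }b_1+1,\ b_3+1,\ \dots,\ b_{2m-1}+1,\\
&\beta\text{ has columns }b_{2\eps},\ b_{2\eps+2},\ \dots,\ b_{2m}.
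\end{aligned}
\end{equation}

\begin{prop}\label{p:small}
A nonzero module $Y$ is small for a datum if and only if $[Y]$ is primitive of the type of
that datum. In that case $b_{2i-1}<b_{2i-2}$ for $1\le i\le m$. The sites $j>b_0$ and the
sites in the intervals
\begin{equation}\label{e:gap}
b_{2i}<j\le b_{2i-1}+1\qquad(1\le i\le m)
\end{equation}
have occupation $0$, and the intervals which remain are the blocks.
\end{prop}

\begin{proof}
If $[Y]$ is primitive of this type, (a) is clear. For (b), select the entries of a
semistandard filling in the columns corresponding to $b_\eps,\dots,b_k$.

Conversely, let $Y$ be small, and consider any type occurring in $\gen Y$. It has a filling
with content $\chi$. By (a), that filling is the smallest one on the nonintegral factors.
With Lemma \ref{l:ev}(ii), this determines the partitions for those factors.

If $\eps=1$, adjoin a column of length $N$ to $\beta$. Then $\beta\supset\alpha$ by Lemma
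\ref{l:ev}(ii). List the columns of $\alpha$ and $\beta$ together by decreasing length, with
those of $\beta$ first in case of a tie. Continue with empty columns of $\beta$, and number the
list from $0$. Let $b'_i$ be the length of column $i$, less one if it belongs to $\alpha$. Let
$n_k$ be the number of columns of $\alpha$ among columns $0,\dots,k$. For $\eps\le k\le2m$ we have
\[
n_k\le\lceil k/2\rceil,\qquad
\sum_{i\le k}b'_i\le\sum_{i\le k}b_i,\qquad
\sum_{i\le k}b'_i+n_k\ge\sum_{i\le k}b_i+\lceil k/2\rceil .
\]
The first inequality holds because $\beta\supset\alpha$. For the second, the smallest filling
has at most as many integral entries exceeding $b_k$ as $\chi$ does, and therefore
$\sum_i\max(b_i'-b_k,0)\le\sum_{i\le k}(b_i-b_k)$. The third is (b) for the filling in which
row $j$ of both original diagrams is filled with $j$.

Hence all three are equalities. So $b'_k=b_k$, and the columns alternate between $\beta$ and
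$\alpha$. These columns account for all integral entries of $\chi$, so \eqref{e:type} holds. Thus
only one type occurs in $\gen Y$, and $[Y]$ has its primitive content. The remaining assertions
follow from \eqref{e:type} and $\beta\supset\alpha$.
\end{proof}

\subsection{Characters of unipotent representations}\label{s:char}
So far irreducibility has not been used. It enters in the next result.

\begin{theorem}\label{t:char}
If $X$ is irreducible and small, then $\ev[X]$ is a nonzero multiple of a single basic vector.
\end{theorem}

\begin{proof}
Put $x=[X]$. Let $k$ be the last site of a proper block, so that site $k+1$ is empty. In this
proof, charge means charge on the sites $1,\dots,k$. It lies between $-k$ and $k$. By Lemma
\ref{l:ev}, it suffices to show that all patterns of $\ev x$ have the same charge. Suppose not.
Their charges have the same parity. Let $c$ be the largest, and put
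\[
l=k-c+1,\qquad W=\operatorname{span}(u_1,\dots,u_{k+1},w_1,\dots,w_k),\qquad D=\psi^+(W)^l x .
\]
Here $W$ is the $B$-stable span of the $e_a\in V_\Z$ with $|a|\le k$, and $\psi^+(W)^l$ is the span
of all products of $l$ operators $\psi^+(v)$ with $v\in W$.

\smallskip
\emph{Step 1.} We claim that
\begin{equation}\label{e:three}
D\ne0,\qquad \psi^-(W)^{2k}D=0,\qquad
\psi^-(W)^{2k+1}\,\psi^+(w_{k+1})\,\psi^+(W)^{l-1}x\ne0 .
\end{equation}
By Lemma \ref{l:ev}(i), all three can be checked in $\Sigma$. For $j\le k$, the operators
$\psi^\pm(u_j)$ and $\psi^\pm(w_j)$ change the charge by $\pm1$. The operators $\psi^\pm(u_{k+1})$
kill a pattern whose site $k+1$ is empty. No cancellation can occur, since each of these
operators is injective, up to sign, on the patterns it does not kill.

A pattern of charge $c'$ survives a suitable product of $k-c'$ operators $\psi^+$, which turns its
first $k$ sites into $\xi_1^+\cdots\xi_k^+$. Taking $c'\le c-2$ shows that $D\ne0$. The patterns of
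$\ev D$ have charge congruent to $k+1$ modulo $2$, hence at most $k-1$. It cannot be lowered by
$2k$, which gives the second assertion. For the third, take $c'=c$. We reach
$\xi_1^+\cdots\xi_k^+$ in $l-1$ steps, and $\psi^+(w_{k+1})$ adjoins $\xi_{k+1}^+$. The result
survives the product of $\psi^-(u_1),\dots,\psi^-(u_{k+1})$ and $\psi^-(w_1),\dots,\psi^-(w_k)$.

\smallskip
\emph{Step 2.} Define the \emph{height} of a content to be the number of its integral entries
which are at most $k$. Let $h$ be the height of $\chi$. Consider the $\Gamma$-modules
\[
P=\psi^+(V_\Z)^l\gen x,\qquad Q=\psi^-(V_\Z)^{2k+1}P,\qquad Q'=\psi^-(V_\Z)^{2k+1}\gen D .
\]
If $E$ is a $B$-stable subspace, then $\psi^\pm(V_\Z)^r\gen E$ is generated by the $B$-stable
subspace $\psi^\pm(V_\Z)^rE$. It is therefore obtained from that subspace by applying matrix units
which increase values, and these never increase height.

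It follows from \eqref{e:three} that all contents of $Q'$ have height at most $h+l+2k-1$, whereas
$Q$ has a content of height $h+l+2k$. It also follows that every vector of $P$ of height $h+l$ lies
in $\gen D$. Such vectors exist because $D\neq0$.

\smallskip
\emph{Step 3.} We obtain a contradiction by showing that every content of $Q$ is a content of $Q'$.
For $a_1\gg\dots\gg a_l\gg0$, the vector $\psi^+(a_1)\cdots\psi^+(a_l)x$ is the class of an
irreducible module $Z$. The Zariski closure of $\Gamma$ contains maps which fix $x$ and send the
$e_{a_i}$ to arbitrary vectors of $V_\Z$. Hence $\gen Z=P$.

By Proposition \ref{p:cliff}(iii) and Step 2, some $Z\otimes F^{\otimes d}$ has a nonzero direct
summand $Y$ with $[Y]\in\gen D$. By adjunction there is a nonzero map $Y\otimes F^{\otimes d}\to Z$.
As $Z$ is irreducible, it is a constituent of $Y\otimes F^{\otimes d}$.

Let $\Phi=\psi^-(a'_1)\cdots\psi^-(a'_{2k+1})$ with $a'_1\gg\dots\gg a'_{2k+1}\gg0$, so that $\Phi$ takes
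each constituent of $Y\otimes F^{\otimes d}$ to an irreducible class. Then $\Phi[Z]$ is a constituent
of a module with class $\Phi[Y\otimes F^{\otimes d}]\in Q'$. As before, $\Phi[Z]$ generates $Q$. Now
apply \eqref{e:mono}.
\end{proof}

\subsection{Unipotent $\Aql$ modules}\label{s:aql}
Put $\phi=\psi^++\psi^-$. For $\omega=v_1\wedge\dots\wedge v_n$ with $v_i\in V_\Z$, let $\phi(\omega)$ be
the antisymmetrization of $\phi(v_1)\cdots\phi(v_n)$. Let $\phi_{r,s}(\omega)$ be the sum of its terms
with $r$ factors $\psi^+$ and $s$ factors $\psi^-$. Let $\Delta_k(t)$ be the Pfaffian of the matrix
$z(a,b)$, where $a$ and $b$ run through \eqref{e:seg}.

\begin{lemma}\label{l:onedim}
\begin{enumerate}
\item[(i)] The operator $\phi_{r,s}(e_a\wedge e_{a-1}\wedge\dots\wedge e_b)$ is a multiple of
cohomological induction with the character of $\U(r,s)$ of infinitesimal character $(a,\dots,b)$. For
$\eps=0$, the vector $\phi_{p,q}(w_1\wedge\dots\wedge w_{p+q})\one$ is a multiple of the class of the
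trivial representation of $\Sp(p,q)$.
\item[(ii)] For $0\le t\le\frac12$, the operator $\Delta_k(t)$ is a nonzero multiple of real induction
with $\det^t$. As a polynomial it is a $B$-eigenvector and is nonzero at $z_0$. Multiplication by
$\Delta_k(\frac12)$ adds a column of length $k$ to each of $\alpha$ and $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the indices of the vectors vary independently. By induction in stages, each of the three
expressions comes from a coherent family for $\U(r,s)$, $\Sp(p,q)$ or $\GL(k,\bbH)$ which is alternating
under the Weyl group. These groups are connected, so Theorem \ref{t:coh}(iii) identifies the
expressions up to scalars.

For $t<\frac12$, the $e_a$ with $a$ in \eqref{e:seg} span a $B$-stable subspace on which $z_0$ is
nondegenerate. For $t=\frac12$ their span has the basis
\begin{equation}\label{e:even}
u_1,\ w_1,\ \dots,\ u_{k-1},\ w_{k-1},\ u_k,\ w_k+u_{k+1}.
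\end{equation}
Since $z(u_i,u_j)=0$, the Pfaffian is a nonzero multiple of $\det(z(w_i,u_j))_{i,j\le k}$.
\end{proof}

\begin{prop}\label{p:aql}
Let $X$ be irreducible and small for a datum with all $t_i=0$ and with $b_{2i-1}=b_{2i}$ for
$1\le i\le m$. Then $X$ is unitary.
\end{prop}

\begin{proof}
The intervals \eqref{e:gap} are now distinct single sites $k_i=b_{2i}+1\le b_0$. Put
\[
\omega_k=u_1\wedge w_1\wedge\dots\wedge u_{k-1}\wedge w_{k-1}\wedge u_k .
\]
This is a $B$-eigenvector proportional to $e_{k-1}\wedge\dots\wedge e_{1-k}$. Let $y_0=\one$ if $\eps=1$,
and let $y_0=\phi_{p_0,q_0}(w_1\wedge\dots\wedge w_{b_0})\one$ if $\eps=0$. Consider
\[
y=\prod_i\Delta_{c_i}(0)\cdot\phi_{r_m,s_m}(\omega_{k_m})\cdots\phi_{r_1,s_1}(\omega_{k_1})\,y_0 .
\]
It is zero or primitive of the same type as $[X]$. By Lemma \ref{l:onedim} and Theorem \ref{t:ind}(ii), it
is a multiple of the class of a unitary module, one unitarily induced from a weakly fair $\Aql$. We show
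that, for suitable $(p_0,q_0)$ and $(r_i,s_i)$, the vector $\ev y$ is a nonzero multiple of any given
basic vector. Then Theorem \ref{t:char} and Lemma \ref{l:ev}(i) make $[X]$ proportional to such a $y$, so
$X$ is a constituent of a unitary module.

The vector $\ev y_0$ is proportional to the sum of all patterns with one factor at each of the sites
$1,\dots,b_0$, subject for $\eps=0$ to having total charge $p_0-q_0$. On $\Sigma$, operators at different
sites anticommute. So $\phi(\omega_k)$ acts as a nonzero multiple of
\[
H_1\cdots H_{k-1}\,\phi(u_k),\qquad H_j=[\phi(u_j),\phi(w_j)] .
\]
The operator $H_j$ acts by $2$ if site $j$ is empty, and sends $\xi_j^\pm$ to $-2\xi_j^\mp$. Thus
$\phi(\omega_k)$ reverses the signs before site $k$ and empties site $k$, up to a nonzero scalar which
depends only on the occupations. If the charge before site $k$ is $c$ and the sign at $k$ is $\eta$, the
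total charge changes by $-2c-\eta$. So $\phi_{r,s}(\omega_k)$ retains exactly the patterns with
$2c+\eta=s-r$. The parity of $c$ is fixed by the occupations, so this condition prescribes both $c$ and
$\eta$.

Take one pattern of the desired basic vector and run the process backwards, inserting $\xi^+$ at each
$k_i$. This determines the $(r_i,s_i)$ and $(p_0,q_0)$. With these choices, the patterns which survive are
those with prescribed signs at the $k_i$ and prescribed charges on the proper blocks. Their images add
up to a nonzero multiple of the desired vector.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}\label{s:proof1}
By Proposition \ref{p:unip}, it is enough to show that an irreducible module $X$ is unitary if it is small
for a datum with all $t_i=0$. We use induction on
\[
\delta=\sum_{i=1}^m(b_{2i-1}-b_{2i}),
\]
for all groups of the family at once. The case $\delta=0$ is Proposition \ref{p:aql}. Otherwise choose $i$
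with $b_{2i-1}>b_{2i}$, put $k=b_{2i}+1$, and form $I(t)$ as in Lemma \ref{l:deform}. Its class is a nonzero
multiple of $\Delta_k(t)[X]$.

By Lemma \ref{l:onedim}(ii), this class is primitive of the type of a datum for every $t\in[0,\frac12]$. For
$t<\frac12$, the datum is obtained by adding $\det^t$ to the list of characters. For $t=\frac12$, it is obtained
by the replacement
\[
b_{2i-1},\ b_{2i}\quad\longmapsto\quad b_{2i-1},\ k,\ k-1,\ b_{2i},
\]
which lowers $\delta$ by one. In both cases the empty sites, and hence the blocks and the basic vectors, are
unchanged. Moreover $\ev[I(t)]$ is proportional to $\ev[X]$, and so to one basic vector.

By Proposition \ref{p:small}, $I(t)$ and its constituents are small. Inequivalent constituents have linearly
independent classes, so Theorem \ref{t:char} and Lemma \ref{l:ev}(i) attach different basic vectors to them.
Therefore $[I(t)]$ is a multiple of a single irreducible class.

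For $0<t<\frac12$ the multiple is one. Indeed, the coset containing \eqref{e:seg} is then disjoint from its
negative and from $\frac12\Z$. Hence distinct pairs of standard modules occurring in $\det^t$ and in $X$ induce
to distinct standard modules. By Theorem \ref{t:coh}(i), some standard module has coefficient one in $[I(t)]$,
so $I(t)$ is irreducible. In particular it has a $K$-type of multiplicity one. The $K$-types do not depend on
$t$, so $I(0)$ and $I(\frac12)$ are irreducible as well.

By induction $I(\frac12)$ is unitary. By Lemma \ref{l:deform}, so is $X$. \qed

\subsection{Proof of Theorem \ref{t:2}}\label{s:proof2}
Append an empty column to $\caO$ if necessary, so that the number of columns is odd for $\Sp(p,q)$ and even for
$\SO^*(2n)$. Attach the part $2d_i+1$ to each string $(1,\dots,d_i)$ in the definition of $\chi'(\caO)$, and the
part $2d_i-1$ to each string $(0,\dots,d_i-1)$. These parts are positive and odd, and their sum is $2n+1-\eps$,
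where $n$ is the rank. So they are the Jordan form of an orbit $\caO^\vee$, and $\chi(\caO^\vee)=\chi'(\caO)$.
Thus the members of $\Unip'(\caO)$ are special unipotent, and Theorem \ref{t:1} applies. \qed

\section{details for nonmaximal annihilators}\label{s:nonmax}

\subsection{Further background}
For Theorem \ref{t:3} we quote three more results.
\begin{enumerate}
\item[(A)] The associated variety of a primitive ideal with integral infinitesimal character $\mu$ contains the
principal nilpotent orbit of the Levi subalgebra whose roots are orthogonal to $\mu$. This follows from the
description of maximal ideals by duality in \cite[Section 5 and Appendix]{bv2}.
\item[(B)] For our groups, if all parts of $\caO^\vee$ are odd, the number of special unipotent representations
attached to $\caO^\vee$ equals the number of real forms of the dual orbit \cite{bmsz1}; compare \cite{mc}.
\item[(C)] Let $Z$ be an irreducible unitary $(\frl,L\cap K)$ module. Suppose that the generalized Verma module
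used to induce $Z$ is irreducible, and remains so after a twist by $s\rho(\fru)$ for every $s\ge0$. Then the
cohomologically induced class is zero or that of a unitary module \cite[Theorem 7.1]{v:unit}.
\end{enumerate}

\subsection{Proof of Theorem \ref{t:3}}
All contents are now integral. For each partition $\nu$ there is one type with $\alpha+\beta=\nu$ and all occupations
in $\{0,1\}$. It is obtained by giving the columns of $\nu$ alternately to $\beta$ and $\alpha$, starting with
$\alpha$ if $\eps=1$. Its primitive content is $\chi'$ of the orbit with Jordan form $\nu\cup\nu$. Let $\caP_\nu$ be the
span of the primitive vectors of this type, and let $\caP=\bigoplus_\nu\caP_\nu$. Let $\caU$ be the span of those
classes of unitary modules which lie in $\caP$. It suffices to show that $[X]\in\caP$ and that $\caU=\caP$.

\smallskip
\emph{The class $[X]$ lies in $\caP$.}
Write the Jordan form of $\caO$ as $\kappa\cup\kappa$. Let $(\alpha,\beta)$ occur in $\gen X$, and put $\nu=\alpha+\beta$.
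Then $\gen X$ has a content in which each $j\ge1$ occurs $\nu_j$ times. Tensoring with $F$ does not enlarge associated
varieties, so (A) gives $\nu\le\kappa$ in the dominance order. By Lemma \ref{l:ev}(ii), the sum of the entries of the
primitive content is
\[
\sum_j\bigl((j-1)\nu_j+\beta_j\bigr)\ \ge\
f(\nu):=\sum_j\Bigl((j-1)\nu_j+\Bigl\lceil\frac{\nu_j-\eps}2\Bigr\rceil\Bigr),
\]
with equality only if all occupations are at most $1$. Moving a box to a lower row does not decrease $f$, so
$f(\nu)\ge f(\kappa)$. But $f(\kappa)$ is the sum of the entries of $\chi'(\caO)$, which is a content of this type. Hence
equality holds throughout, and the corresponding component of $[X]$ lies in $\caP_\nu$.

\smallskip
\emph{The operators $A=\phi_{r,s}(e_k\wedge\dots\wedge e_{1-k})$ preserve $\caU$.}
By \eqref{e:even}, $A$ is proportional to $A'+A''$, where
\[
A'=\phi_{r,s}(\omega_k\wedge w_k),\qquad A''=\phi_{r,s}(\omega_k\wedge u_{k+1}).
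\]
Both take primitive vectors to primitive vectors or zero, and neither raises an occupation. So they preserve $\caP$.
Let $Y$ be an irreducible summand of a unitary module with class in $\caP$. By \eqref{e:mono}, applied to the summand
with the content of $Y$, no content of $\gen Y$ has smaller norm than that of $Y$.

Now consider the generalized Verma modules in (C) for the induction defining $A[Y]$. On the generating $\frl$ module,
the $\mathfrak{gl}(2k)$ parameter is a string with step one and positive mean. On every other $\frl$ constituent it is
regular, has integral differences, and has larger mean, while the remaining coordinates give a content of $\gen Y$.
So the norm is strictly larger there, and the Casimir operator rules out a proper submodule. By (C) and Lemma
\ref{l:onedim}(i), $A$ preserves $\caU$.

\smallskip
\emph{We have $\caU=\caP$.}
We show, by induction on $|\nu|$ and then on $|\beta|$, that $\caP_\nu\subset\caU$ and that $\ev\caP_\nu$ contains all
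basic vectors.

Suppose first that no column of $\nu$ given to $\alpha$ is followed by a column of the same length. Then the type is
that of a datum, whose orbit $\caO^\vee$ is dual to $\nu\cup\nu$. The real forms of $\nu\cup\nu$, taken over the whole
family, correspond to the choices of a charge on each proper block \cite[Chapter 9]{cm}. By (B), there are as many
special unipotent representations as basic vectors. Their classes are linearly independent and lie in $\caP_\nu$. Both
assertions now follow from Lemma \ref{l:ev} and Theorem \ref{t:1}.

Otherwise remove two such adjacent columns, of length $k$, to obtain $\nu^-$. The blocks of $\nu$ are those of $\nu^-$,
cut between the sites $k$ and $k+1$. On $\Sigma$, the operator $A'$ is a component of $H_1\cdots H_k$, up to a nonzero
scalar. It prescribes the charge on the first $k$ sites and reverses the signs there. So by induction each basic vector
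for $\nu$ equals $\ev A'x$ for some $(r,s)$ and some $x\in\caP_{\nu^-}\subset\caU$. Now $(A'+A'')x\in\caU$. The vector $A''x$
is zero or has a type with smaller $|\beta|$, so it lies in $\caU$ too. Hence $A'x\in\caU$. By Lemma \ref{l:ev}, these vectors
span $\caP_\nu$. \qed

\end{document}
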